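\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\mdr}{mdr}

\theoremstyle{plain}
\newtheorem*{teo*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem*{con*}{Conjecture}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{question}[teo]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}

\title[The generic splitting type is not combinatorial]{The generic splitting type of a line arrangement is not combinatorial}
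\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N20, 32S22 (primary); 14J60, 13D02, 13E10 (secondary)}
\keywords{Line arrangements, Terao's Conjecture, Rank 2 vector bundles, Splitting type, Unexpected curves, Strong Lefschetz Property}

\begin{document}

\begin{abstract}
The logarithmic derivations of a line arrangement in $\PP^2$ form a vector bundle of rank $2$. Cook, Harbourne, Migliore and Nagel asked whether its splitting type on a general line depends only on the intersection lattice. Dimca conjectured that it does or, equivalently, that the \emph{freeness defect} is combinatorial. This is a strong form of Terao's Conjecture.

We show that the conjecture is false, and that the discrepancy is unbounded. For each $k\geq 2$ we give a connected family of arrangements of $9k+3$ complex lines with constant intersection lattice. The general member has balanced splitting type, while the special members have splitting type $(4k+1,5k+1)$. The freeness defect jumps from $\lceil 3k^2/4\rceil$ to $k^2$. Counterexamples exist with $21$ lines, and with any number $d\geq 53$ of lines.

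For $k=2$, the construction reflects the fact that conics detect an instability that lines miss. As an application, neither the existence of unexpected curves, nor the Strong Lefschetz Property at range $2$ for an ideal of powers of linear forms, is determined by the underlying matroid.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An arrangement $\A$ of $d$ lines in the complex projective plane is \emph{free} if its bundle $\E_\A$ of logarithmic derivations is a sum of two line bundles. \emph{Terao's Conjecture} predicts that freeness depends only on the intersection lattice \cite{OT}. Whether or not $\A$ is free, the restriction of $\E_\A$ to a general line is $\OO_{\PP^1}(-a)\oplus\OO_{\PP^1}(-b)$, with $a\leq b$ and $a+b=d-1$. The pair $(a,b)$ is the \emph{generic splitting type} of $\A$. It carries the same information, once the lattice is known, as the \emph{freeness defect} $\nu(\A)$, an integer which vanishes exactly for free arrangements \cite{AD}.

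The generic splitting type controls the unexpected curves of the dual set of points, and in that context Cook--Harbourne--Migliore--Nagel asked whether it is a combinatorial invariant \cite[Question 7.12]{CHMN}. A positive answer would imply Terao's Conjecture, and was conjectured by Dimca.

\begin{con*}[{\cite[Conjectures 3.7 and 3.9]{Dimca}}]
The generic splitting type of a line arrangement, equivalently its freeness defect, is determined by the intersection lattice.
\end{con*}

Terao's Conjecture is known for at most $14$ lines \cite{BK}. On the negative side, the earlier work concerns mostly the least degree $\mdr(\A)$ of a derivation that is not a multiple of the Euler derivation. Ziegler found two arrangements of nine lines with the same lattice and with $\mdr$ equal to $5$ and $6$ \cite{Ziegler}. It was then conjectured that $\mdr(\A)$ is combinatorial whenever it is smaller than $d/2$ \cite[Conjecture 3.5]{Dimca}. Dimca--Pokora recently gave a counterexample with nine lines \cite{DP1}; see also \cite{DP2} on generalizing Terao's Conjecture. However,
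$$a=\min\Big\{\mdr(\A),\Big\lfloor \frac{d-1}{2}\Big\rfloor\Big\},$$
so a jump of $\mdr$ affects the splitting type only when the smaller value is at most $(d-3)/2$. We are not aware of an earlier pair with isomorphic lattices for which this happens. Marchesi--Vall\`es constructed a free and a non-free arrangement with the same number of points of each multiplicity, but with different lattices \cite{MV}.

Our main result disproves the conjecture above. For $k\geq 1$ and $s\in\CC\setminus\{0,1,-1\}$, let $\A_k(s)$ be the arrangement of $9k+3$ lines defined by
$$xyz\,(x^{2k}-y^{2k})(x^k-sy^k)\,(y^{2k}-z^{2k})(y^k+sz^k)\,(x^k+z^k)(x^{2k}-s^2z^{2k})=0.$$

\begin{teo*}[\ref{main}]
For fixed $k$, all the arrangements $\A_k(s)$ have isomorphic intersection lattices and diffeomorphic complements. Their invariants are as follows.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 & \mdr & \text{generic splitting type} & \nu\\ \hline
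s^2\neq -1 & 5k+1 & \big(\lfloor 9k/2\rfloor+1,\ \lceil 9k/2\rceil+1\big) & \lceil 3k^2/4\rceil\\
s^2=-1 & 4k+1 & (4k+1,\ 5k+1) & k^2
\end{array}$$
In particular, for every $k\geq2$, neither the generic splitting type nor the freeness defect is determined by the lattice.
\end{teo*}

The jump of the splitting type is linear in $d$, and the jump of $\nu$ is quadratic. The special members satisfy $\mdr<4d/9$, so the conjecture on $\mdr$ cannot be repaired by lowering the threshold $d/2$ by a constant. None of these arrangements is free, and Terao's Conjecture itself is not decided here.

The case $k=2$ of the proof has a parallel in Marangone's study of the non-Lefschetz locus of conics \cite{Mar}, where rank $2$ bundles are restricted to conics instead of lines. Consider two bundles with $c_1=-1$, one stable and one unstable with instability index $0$. On a general line both split as $\OO_{\PP^1}\oplus\OO_{\PP^1}(-1)$. On a general conic the first splits as $\OO_{\PP^1}(-1)^2$, by a theorem of Vitter \cite{Vitter}, and the second as $\OO_{\PP^1}\oplus\OO_{\PP^1}(-2)$, by \cite[\S 5]{Mar}. We realize both bundles by arrangements of $12$ lines with one lattice. We then pull back by the map that squares the coordinates. This map sends a general line onto a conic, and the preimages of our arrangements are again unions of lines. Thus a difference that was visible only on conics becomes visible on lines. Higher powers make it larger.

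The sections are arranged in the following way. In \textbf{\S 2}, we recall the invariants of the logarithmic bundle and two facts about rank $2$ bundles on $\PP^2$. In \textbf{\S 3}, we turn to the \emph{triangular arrangements} of \cite{MV}, and compute the splitting type of their Kummer covers. In \textbf{\S 4}, we show that the lattice of $\A_k(s)$ is constant, and we determine the bundle for $k=1$.

In \textbf{\S 5}, we prove the main theorem. The Jacobian modules turn out to be height $3$ complete intersections, of type $(k,k,k)$ for the general member and $(k,k,3k)$ for the special ones. In \textbf{\S 5.1}, we vary the number of lines.

\begin{cor*}[\ref{alld}]
For $d=21$ and for every $d\geq 53$, there are two arrangements of $d$ lines with isomorphic intersection lattices and different generic splitting types.
\end{cor*}

In \textbf{\S 6}, we pass to the dual points and to the ideals generated by powers of the linear forms of the arrangement.

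\begin{cor*}[\ref{unexp} and \ref{slp}]
Let $k\geq 2$. The set of points dual to $\A_k(s)$ admits an unexpected curve if and only if $s^2=-1$. The algebra $\CC[x,y,z]/(\ell^{4k+2}\mid \ell\in\A_k(s))$ has the Strong Lefschetz Property at range $2$ if and only if $s^2\neq-1$.
\end{cor*}

In \textbf{\S 7}, we describe the example with $21$ lines and list the questions that remain.

\section{The logarithmic bundle of a line arrangement}

In this section, we fix the notation and collect the background that we need. Let $R=\CC[x,y,z]$. We identify a line of $\PP^2$ with a linear form defining it. A derivation $\theta=\theta_1\partial_x+\theta_2\partial_y+\theta_3\partial_z$ has degree $m$ if the $\theta_i$ are forms of degree $m$. The Euler derivation is $\theta_E=x\partial_x+y\partial_y+z\partial_z$.

\begin{df}[\cite{OT}]
For an arrangement $\A$ of $d$ lines, set
$$D(\A)=\{\theta \mid \theta(\ell)\in(\ell) \text{ for all } \ell\in\A\},\qquad D_0(\A)=D(\A)/R\theta_E.$$
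The \emph{logarithmic bundle} $\E_\A$ is the sheafification of $D_0(\A)$, and $\mdr(\A)$ is the least degree of a non-zero element of $D_0(\A)$.
\end{df}

The module $D_0(\A)$ is isomorphic to the module of syzygies on the partial derivatives of $Q=\prod_{\ell\in\A}\ell$. Hence $\E_\A$ is locally free of rank $2$, with $c_1(\E_\A)=1-d$ and $\HH^0_*(\PP^2,\E_\A)=D_0(\A)$.

The \emph{Jacobian module} is $N(\A)=J^{\rm sat}/J$, where $J$ is the ideal of the partial derivatives of $Q$. By \cite[Proposition 2.1]{Sernesi}, up to a shift in degrees,
$$N(\A)\cong \HH^1_*(\PP^2,\E_\A).$$

\begin{df}[\cite{AD}]
The \emph{freeness defect} of $\A$ is $\nu(\A)=\max_m\dim [N(\A)]_m$.
\end{df}

If $(a,b)$ is the generic splitting type, then $\nu(\A)=(d-1)^2-\tau(\A)-ab$ by \cite[Theorem 1.1]{AD}. Here $\tau(\A)=\sum_p(m_p-1)^2$, where $m_p$ is the number of lines through the intersection point $p$. This explains why the two forms of the conjecture are equivalent.

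\begin{teo}[Grauert--M\"ulich, see \cite{OSS}]\label{GM}
If $\F$ is a semistable bundle of rank $2$ on $\PP^2$ and $L$ is a general line, then $\F_{|L}\cong\OO_{\PP^1}(-a)\oplus\OO_{\PP^1}(-b)$ with $|a-b|\leq1$.
\end{teo}

The next two lemmas are well known (compare \cite{AD,FFP}). We give the short proofs.

\begin{lemma}\label{split}
Let $\F$ be a bundle of rank $2$ on $\PP^2$ with $c_1(\F)=-n$, and let $e$ be the least integer such that $\HH^0(\PP^2,\F(e))\neq0$. Then, for a general line $L$,
$$\F_{|L}\cong\OO_{\PP^1}(-a)\oplus\OO_{\PP^1}(a-n),\qquad a=\min\{e,\lfloor n/2\rfloor\}.$$
\end{lemma}
\begin{proof}
\emph{Case 1: $2e\geq n$.} A non-zero map $\OO_{\PP^2}(-m)\to\F$ has $m\geq e\geq n/2$. So $\F$ is semistable, and Theorem \ref{GM} applies.

\emph{Case 2: $2e<n$.} By the minimality of $e$, a non-zero section of $\F(e)$ vanishes at only finitely many points. On a line $L$ that avoids them, it gives an exact sequence
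$$0\to\OO_{\PP^1}(-e)\to\F_{|L}\to\OO_{\PP^1}(e-n)\to0.$$
The sequence splits because $\HH^1(\PP^1,\OO_{\PP^1}(n-2e))=0$.
\end{proof}

\begin{lemma}\label{CI}
Let $\F$ be a bundle of rank $2$ on $\PP^2$ with a resolution
$$0\to\OO_{\PP^2}(-c)\xrightarrow{(p_1,p_2,p_3)}\bigoplus_{i=1}^3\OO_{\PP^2}(-c+d_i)\to\F\to0,$$
where $p_i$ is a form of degree $d_i>0$. Then the $p_i$ have no common zero in $\PP^2$, and $\HH^1_*(\PP^2,\F)$ is isomorphic, up to a shift, to the complete intersection $R/(p_1,p_2,p_3)$.
\end{lemma}
\begin{proof}
At a common zero, the fiber of $\F$ would have dimension $3$. So there is none, and the dual sequence
$$0\to\F^\vee\to\bigoplus_{i=1}^3\OO_{\PP^2}(c-d_i)\to\OO_{\PP^2}(c)\to0$$
is exact. Its cohomology gives $\HH^1_*(\PP^2,\F^\vee)\cong (R/(p_1,p_2,p_3))(c)$. Since $\F$ has rank $2$, the bundle $\F^\vee$ is a twist of $\F$.
\end{proof}

\section{Triangular arrangements and their Kummer covers}

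We now restrict our attention to a class of arrangements that is closed under pull-back by the maps $\pi_k(x:y:z)=(x^k:y^k:z^k)$.

\begin{df}[cf.\ \cite{MV}]
Let $f(x,y)$, $g(y,z)$ and $h(x,z)$ be non-constant squarefree binary forms, none of which is divisible by a variable. The \emph{triangular arrangement} $\A(f,g,h)$ is defined by $xyz\,fgh=0$.
\end{df}

Besides the coordinate lines, such an arrangement consists of lines $x=\alpha y$, $y=\beta z$ and $x=\gamma z$, with $\alpha,\beta,\gamma\neq0$. Three lines, one of each kind, are concurrent if and only if $\alpha\beta=\gamma$.

We write $\Syz(f,g,h)$ for the module of triples $(u,v,w)$ with $uf+vg+wh=0$. It is graded by the common degree of $uf$, $vg$ and $wh$. The following description is due to Marchesi--Vall\`es, in the language of sheaves.

\begin{prop}[\cite{MV}]\label{syz}
If $\A=\A(f,g,h)$, then $D_0(\A)\cong\Syz(f,g,h)(-1)$.
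\end{prop}
\begin{proof}
The derivations tangent to the coordinate lines are those of the form
$$\theta=xu_1\partial_x+yu_2\partial_y+zu_3\partial_z.$$
For $\alpha\neq0$ we have $\theta(x-\alpha y)\equiv x(u_1-u_2)$ modulo $x-\alpha y$. Since $f$ is squarefree, $\theta$ is tangent to all the lines of $f=0$ if and only if $f$ divides $u_1-u_2$. The same argument applies to $g$ and $h$. We obtain a map
$$D(\A)\to\Syz(f,g,h),\qquad \theta\mapsto\Big(\frac{u_1-u_2}{f},\ \frac{u_2-u_3}{g},\ \frac{u_3-u_1}{h}\Big),$$
which lowers degrees by one and has kernel $R\theta_E$. It is surjective, because the syzygy $(u,v,w)$ is the image of the derivation with $(u_1,u_2,u_3)=(uf+vg,\,vg,\,0)$.
\end{proof}

For $p\in R$, put $p^{(k)}=p(x^k,y^k,z^k)$. If $f,g,h$ define a triangular arrangement, then so do $f^{(k)},g^{(k)},h^{(k)}$.

\begin{df}
The \emph{$k$-th Kummer cover} of $\A=\A(f,g,h)$ is the arrangement
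$$\A^{(k)}=\A(f^{(k)},g^{(k)},h^{(k)}),$$
formed by the lines in the preimage of $\A$ under $\pi_k$.
\end{df}

Kummer covers were used in \cite{AGLM} to construct free and nearly free curves. We use them to enlarge the instability of a bundle.

\begin{prop}\label{kummer}
Let $\A=\A(f,g,h)$, let $n=\deg f+\deg g+\deg h$, and let $e$ be the least degree of a non-zero element of $\Syz(f,g,h)$.
\begin{enumerate}
\item From a graded free resolution of $\Syz(f,g,h)$ one obtains a graded free resolution of $\Syz(f^{(k)},g^{(k)},h^{(k)})$ by replacing each matrix entry $p$ with $p^{(k)}$ and multiplying the shifts by $k$.
\item The arrangement $\A^{(k)}$ has $kn+3$ lines, and $\mdr(\A^{(k)})=ke+1$. Its generic splitting type is $(a,kn+2-a)$, where
$$a=1+\min\{ke,\lfloor kn/2\rfloor\}.$$
\end{enumerate}
\end{prop}
\begin{proof}
The ring $R$ is free over $\CC[x^k,y^k,z^k]$, with basis the monomials whose exponents are all smaller than $k$. So base change along $p\mapsto p^{(k)}$ is exact. It therefore commutes with taking the kernel of $(f,g,h)$ and preserves resolutions, which proves (1).

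Applying (1) to a minimal resolution, we see that the least degree of a syzygy on $f^{(k)},g^{(k)},h^{(k)}$ is $ke$. Thus $\mdr(\A^{(k)})=ke+1$ by Proposition \ref{syz}. Since $c_1(\E_{\A^{(k)}})=-(kn+2)$, Lemma \ref{split} gives the splitting type.
\end{proof}

\begin{rmk}\label{conic}
Suppose that $n$ is odd. For $k=1$, the formula gives the same splitting type when $e=(n-1)/2$, so that $\E_\A$ is unstable, and when $e>n/2$, so that $\E_\A$ is stable. For every $k\geq2$ it separates the two cases.

For $k=2$ this is the phenomenon recalled in the introduction. Let $\F$ be the sheafification of $\Syz(f,g,h)$. By (1), $\E_{\A^{(2)}}\cong(\pi_2^*\F)(-1)$. The map $\pi_2$ sends a general line isomorphically onto a smooth conic $C$. So, up to a twist, the generic splitting type of $\A^{(2)}$ is the splitting type of $\F$ on $C$. This is $(n-1,n+1)$ in the unstable case and $(n,n)$ in the stable case, as it is for a general conic in \cite[\S 5]{Mar} and \cite{Vitter}.
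\end{rmk}

\section{A family with constant intersection lattice}

By Remark \ref{conic}, we need a family of triangular arrangements with $n$ odd, in which the lattice is constant but the bundle passes from stable to unstable. In this section, we give one with $n=9$.

For $s\in\CC\setminus\{0,1,-1\}$, set
$$f_s=(x^2-y^2)(x-sy),\qquad g_s=(y^2-z^2)(y+sz),\qquad h_s=(x+z)(x^2-s^2z^2).$$
The arrangement $\A_k(s)$ of the introduction is the $k$-th Kummer cover of $\A(f_s,g_s,h_s)$. For $k=1$, the lines $x=\alpha y$, $y=\beta z$, $x=\gamma z$ are given by
$$\alpha\in\{1,-1,s\},\qquad \beta\in\{1,-1,-s\},\qquad \gamma\in\{-1,s,-s\}.$$
The products $\alpha\beta$ are listed below, with a box around those that occur among the values of $\gamma$.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
 & \beta=1 & \beta=-1 & \beta=-s\\ \hline
\alpha=1 & 1 & \boxed{-1} & \boxed{-s}\\
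\alpha=-1 & \boxed{-1} & 1 & \boxed{s}\\
\alpha=s & \boxed{s} & \boxed{-s} & -s^2
\end{array}
\end{equation}
Since $s\neq0,\pm1$, neither $1$ nor $-s^2$ belongs to $\{-1,s,-s\}$.

\begin{prop}\label{lattice}
Fix $k\geq1$. As $t$ varies in the connected curve $T=\{t\in\CC\mid t\neq0,\ t^{2k}\neq1\}$, the arrangements $\A_k(t^k)$ form an algebraic family of labeled arrangements with constant intersection lattice. Each one has $3$ points of multiplicity $3k+2$, $6k^2$ triple points, and $9k^2+9k$ double points.
\end{prop}
\begin{proof}
Put $s=t^k$. Let $\mu_m$ be the group of $m$-th roots of unity, and fix $\eta$ with $\eta^k=-1$. Apart from the coordinate lines, $\A_k(s)$ consists of the lines $x=\alpha y$, $y=\beta z$, $x=\gamma z$ with
$$\alpha\in\mu_{2k}\cup t\mu_k,\qquad \beta\in\mu_{2k}\cup t\eta\mu_k,\qquad \gamma\in\eta\mu_k\cup t\mu_{2k}.$$
Each of these numbers can be written uniquely as $\xi t^\epsilon$, with $\xi\in\mu_{2k}$ and $\epsilon\in\{0,1\}$. We label a line by its kind and by the pair $(\xi,\epsilon)$. The set of labels does not depend on $t$.

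\emph{Step 1: points on the coordinate lines.} Each coordinate point lies on two coordinate lines and on the $3k$ lines of one kind. Every other intersection point on $z=0$ lies on exactly one further line, which is of the kind $x=\alpha y$. The same holds, with the other two kinds, for $x=0$ and $y=0$. This gives $9k$ double points, and none of these incidences depends on $t$.

\emph{Step 2: the other points.} A point with $xyz\neq0$ lies on at most one line of each kind. Three lines with labels $(\xi_i,\epsilon_i)$, taken in the order $\alpha,\beta,\gamma$, are concurrent if and only if
$$\xi_1\xi_2\,t^{\epsilon_1+\epsilon_2-\epsilon_3}=\xi_3.$$
If $\epsilon_1+\epsilon_2-\epsilon_3=0$, this condition does not involve $t$. If $\epsilon_1+\epsilon_2-\epsilon_3=\pm1$, it never holds, because $t\notin\mu_{2k}$. In the remaining case $\epsilon_1=\epsilon_2=1$ and $\epsilon_3=0$. Then $\alpha^k=s$, $\beta^k=-s$ and $\gamma^k=-1$. So $\alpha\beta=\gamma$ would force $s^2=1$, which is excluded. Hence the lattice is constant.

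Each of the six boxed entries of \eqref{table} gives $k^2$ triple points. They account for $18k^2$ of the $27k^2$ pairs of lines of different kinds, and the other $9k^2$ pairs give double points.
\end{proof}

The lattice does not record whether the three points corresponding to the unboxed entries of \eqref{table} are collinear. The syzygies do.

\begin{prop}\label{res}
The module $M_s=\Syz(f_s,g_s,h_s)$ has a minimal free resolution
\begin{align*}
&0\to R(-6)\to R(-5)^3\to M_s\to0 &&\text{if } s^2\neq-1,\\
&0\to R(-7)\to R(-4)\oplus R(-6)^2\to M_s\to0 &&\text{if } s^2=-1.
\end{align*}
\end{prop}
\begin{proof}
The cubics $f_s$ and $g_s$ have no common factor, and they meet in the nine distinct points $(\alpha\beta:\beta:1)$. So $(f_s,g_s)$ is the homogeneous ideal of these points. By \eqref{table}, the cubic $h_s$ vanishes at six of them, and does not vanish at the points of
$$\Gamma=\{(1:1:1),\ (1:-1:1),\ (-s^2:-s:1)\}.$$
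Therefore $(f_s,g_s):h_s=I_\Gamma$. The projection $(u,v,w)\mapsto w$ gives an exact sequence
\begin{equation}\label{link}
0\to R(-6)\to M_s\to I_\Gamma(-3)\to0,
\end{equation}
in which $R(-6)$ is generated by the Koszul syzygy $(g_s,-f_s,0)$. The first two points of $\Gamma$ span the line $x=z$. Hence $\Gamma$ lies on a line if and only if $s^2=-1$.

\emph{Case 1: $s^2\neq-1$.} Three non-collinear points have the resolution
$$0\to R(-3)^2\to R(-2)^3\to I_\Gamma\to0.$$
With \eqref{link}, the Horseshoe Lemma gives
$$0\to R(-6)^2\to R(-5)^3\oplus R(-6)\to M_s\to0.$$
The component $R(-6)^2\to R(-6)$ has constant entries. If it were zero, we would have $M_s\cong I_\Gamma(-3)\oplus R(-6)$. This is impossible, since the sheafification of $M_s$ is locally free by Proposition \ref{syz}. So one copy of $R(-6)$ cancels, and the first resolution follows.

\emph{Case 2: $s^2=-1$.} Now $\Gamma$ is the complete intersection of a line and a cubic, so
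$$0\to R(-4)\to R(-1)\oplus R(-3)\to I_\Gamma\to0$$
is exact. With \eqref{link}, the Horseshoe Lemma gives the second resolution. It is minimal for degree reasons.
\end{proof}

\begin{rmk}\label{fermat}
When $s^2=-1$, the syzygy of degree $4$ is explicit:
$$(x+sy)f_s+(y-sz)g_s+(z-x)h_s=(x^4-y^4)+(y^4-z^4)+(z^4-x^4)=0.$$
Accordingly, $\A_k(s)$ is then contained in the arrangement
$$xyz(x^{4k}-y^{4k})(y^{4k}-z^{4k})(x^{4k}-z^{4k})=0,$$
and $x^{4k+1}\partial_x+y^{4k+1}\partial_y+z^{4k+1}\partial_z$ is tangent to all of its lines.
\end{rmk}

\section{The splitting type and the Jacobian module}

We can now combine the results of the previous two sections.

\begin{teo}\label{main}
Let $k\geq1$ and $s\in\CC\setminus\{0,1,-1\}$. The intersection lattice of $\A=\A_k(s)$ and the diffeomorphism type of its complement do not depend on $s$. Moreover:
\begin{enumerate}
\item If $s^2\neq-1$, then $\mdr(\A)=5k+1$ and the generic splitting type is
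$$\big(\lfloor 9k/2\rfloor+1,\ \lceil 9k/2\rceil+1\big).$$
Up to a shift, $N(\A)\cong R/(x^k,y^k,z^k)$, and $\nu(\A)=\lceil 3k^2/4\rceil$.
\item If $s^2=-1$, then $\mdr(\A)=4k+1$ and the generic splitting type is
$$(4k+1,\ 5k+1).$$
Up to a shift, $N(\A)$ is a complete intersection of type $(k,k,3k)$, and $\nu(\A)=k^2$.
\end{enumerate}
For $k\geq2$, the splitting types in \emph{(1)} and \emph{(2)} are different, and so are the freeness defects.
\end{teo}
\begin{proof}
Every admissible $s$ equals $t^k$ for some $t\in T$, so the lattice is constant by Proposition \ref{lattice}. A smooth path in $T$ gives a one-parameter family of arrangements with constant lattice. By Randell's theorem \cite{Randell}, the members of such a family have diffeomorphic complements.

In the notation of Proposition \ref{kummer} we have $n=9$. By Proposition \ref{res}, $e=5$ in case (1) and $e=4$ in case (2). Proposition \ref{kummer}(2) now gives $\mdr(\A)$ and the splitting type. It remains to compute $N(\A)$.

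\emph{Case 1: $s^2\neq-1$.} By Lemma \ref{CI}, the three linear entries in the resolution of $M_s$ have no common zero. After a change of basis of $R(-5)^3$, they are $x,y,z$. Propositions \ref{syz} and \ref{kummer}(1) give
$$0\to R(-6k-1)\xrightarrow{(x^k,y^k,z^k)}R(-5k-1)^3\to D_0(\A)\to0.$$
So $N(\A)\cong R/(x^k,y^k,z^k)$ up to a shift, by Lemma \ref{CI}. The Hilbert series $(1+q+\dots+q^{k-1})^3$ is symmetric and unimodal. Its largest coefficient occurs in degree $m=\lfloor 3(k-1)/2\rfloor$, and equals
$$\binom{m+2}{2}-3\binom{m-k+2}{2}=\Big\lceil\frac{3k^2}{4}\Big\rceil.$$

\emph{Case 2: $s^2=-1$.} In the same way we obtain
$$0\to R(-7k-1)\to R(-4k-1)\oplus R(-6k-1)^2\to D_0(\A)\to0,$$
with entries of degrees $3k$, $k$ and $k$. By Lemma \ref{CI}, $N(\A)$ is a shift of a complete intersection with Hilbert series
$$(1+q+\dots+q^{k-1})^2(1+q+\dots+q^{3k-1}).$$
The coefficients of the first factor add up to $k^2$, and its degree $2k-2$ is smaller than $3k$. Hence the largest coefficient of the product is $k^2$.

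Finally, the smaller entries of the two splitting types differ by $\lfloor k/2\rfloor$, and the two defects differ by $\lfloor k^2/4\rfloor$. Both numbers are positive for $k\geq2$.
\end{proof}

\begin{rmk}
The defects can be checked against the formula of Abe--Dimca recalled in \S 2. Proposition \ref{lattice} gives $\tau(\A)=60k^2+27k+3$, so $(d-1)^2-\tau(\A)=21k^2+9k+1$. Subtracting the product of the two entries of the splitting type gives $\lceil 3k^2/4\rceil$ in case (1) and $k^2$ in case (2).
\end{rmk}

\subsection{Other numbers of lines}

For large $k$ the gap is wide enough to survive the addition or the removal of several lines. We use the following observation. If $\B\subseteq\B'$ and $\B'$ has $j$ more lines than $\B$, then
\begin{equation}\label{adddel}
\mdr(\B)\leq\mdr(\B')\leq\mdr(\B)+j.
\end{equation}
Indeed, $D(\B')\subseteq D(\B)$, and multiplication by the product of the $j$ extra linear forms maps $D(\B)$ into $D(\B')$. Neither operation turns a derivation outside $R\theta_E$ into one inside it.

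\begin{cor}\label{alld}
Let $k\geq2$ and $8k+5\leq d\leq10k+1$. Then there are two arrangements of $d$ lines with isomorphic intersection lattices and different generic splitting types. In particular, this holds for $d=21$ and for every $d\geq53$.
\end{cor}
\begin{proof}
Write $d=9k+3+j$, so that $|j|\leq k-2$. Start with $\A_k(2)$ and $\A_k(\sqrt{-1})$. If $j\leq0$, remove from both the same $|j|$ labeled lines. If $j>0$, add $j$ general lines to each. Call the results $\B_1$ and $\B_2$. Their lattices are isomorphic. By \eqref{adddel} and Theorem \ref{main},
\begin{align*}
\mdr(\B_1)&\geq 5k+1+\min\{j,0\}\geq\frac{9k+2+j}{2}=\frac{d-1}{2},\\
\mdr(\B_2)&\leq 4k+1+\max\{j,0\}\leq\frac{9k+j}{2}=\frac{d-3}{2}.
\end{align*}
By Lemma \ref{split}, the smaller entry of the splitting type equals $\lfloor(d-1)/2\rfloor$ for $\B_1$, and is strictly less for $\B_2$. The intervals $[8k+5,10k+1]$ with $k\geq6$ cover all the integers $d\geq53$.
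\end{proof}

\section{Unexpected curves and the Strong Lefschetz Property at range 2}

In this section, we translate Theorem \ref{main} into two statements about the points dual to the lines. Let $Z\subset\PP^2$ be a finite set, and let $P$ be a general point.

\begin{df}[\cite{CHMN}]
The set $Z$ \emph{admits an unexpected curve of degree $j$} if
$$\dim[I_Z\cap I_P^{j-1}]_j>\max\Big\{0,\ \dim[I_Z]_j-\binom{j}{2}\Big\}.$$
\end{df}

The left-hand side is computed by the splitting type.

\begin{teo}[{\cite{FV}, \cite[\S 3]{CHMN}}]\label{FV}
Let $Z$ be the set of points dual to a line arrangement with generic splitting type $(a,b)$. Then, for a general point $P$ and every $j\geq1$,
$$\dim[I_Z\cap I_P^{j-1}]_j=\max\{0,j-a\}+\max\{0,j-b\}.$$
\end{teo}

Let $Z_k(s)$ be the set dual to $\A_k(s)$. It consists of the three vertices of the coordinate triangle and of $3k$ further points on each side. By Proposition \ref{lattice}, its matroid does not depend on $s$.

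\begin{lemma}\label{indep}
For $Z=Z_k(s)$ and $j\geq3k+1$, we have $\dim[I_Z]_j-\binom{j}{2}=2j-9k-2$.
\end{lemma}
\begin{proof}
Since $\binom{j+2}{2}-\binom{j}{2}=2j+1$ and $|Z|=9k+3$, we must show that $Z$ imposes independent conditions in degree $j$. It suffices to find, for each $p\in Z$, a curve of degree $3k+1$ that contains $Z\setminus\{p\}$ and misses $p$.

If $p$ is not a vertex, take the two sides that miss $p$, together with a general line through each of the $3k-1$ points of $Z\setminus\{p\}$ not yet covered. If $p$ is a vertex, take the opposite side, together with $3k$ lines that join in pairs the non-vertex points of one side through $p$ to those of the other.
\end{proof}

\begin{cor}\label{unexp}
Let $k\geq2$. If $s^2\neq-1$, then $Z_k(s)$ admits no unexpected curve. If $s^2=-1$, then $Z_k(s)$ admits an unexpected curve of degree $j$ exactly when $4k+2\leq j\leq5k$.
\end{cor}
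\begin{proof}
\emph{Case 1: $s^2\neq-1$.} Here $b-a\leq1$ and $a+b=9k+2$. So Theorem \ref{FV} gives the dimension $\max\{0,2j-9k-2\}$. For every $j$ we have $\dim[I_Z]_j-\binom j2\geq2j-9k-2$, and hence no curve is unexpected.

\emph{Case 2: $s^2=-1$.} Here $(a,b)=(4k+1,5k+1)$. The dimension in Theorem \ref{FV} is $0$ for $j\leq4k+1$, and it is $2j-9k-2$ for $j\geq5k+1$. In between, it is $j-4k-1$, which is larger than both $0$ and $2j-9k-2$. Lemma \ref{indep} completes the proof.
\end{proof}

A graded Artinian algebra $B$ has the \emph{Strong Lefschetz Property at range $2$} if, for some linear form $L$, all the maps $\times L^2:[B]_i\to[B]_{i+2}$ have maximal rank. Every complete intersection of height $3$ has this property \cite[\S 4]{Mar}. For ideals of powers of linear forms, its link with Terao's Conjecture and with unexpected curves was found in \cite{DIV,CHMN}.

\begin{cor}\label{slp}
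Let $k\geq2$ and $B_s=R/(\ell^{4k+2}\mid\ell\in\A_k(s))$. Then $B_s$ has the Strong Lefschetz Property at range $2$ if and only if $s^2\neq-1$.
\end{cor}
\begin{proof}
Put $j=4k+2$ and $Z=Z_k(s)$. Let $L$ be a general linear form, with dual point $P$. By Macaulay duality \cite{EI},
$$\dim[B_s]_j=\dim[I_Z]_j,\qquad \dim[B_s/L^2B_s]_j=\dim[I_Z\cap I_P^{j-1}]_j.$$
Moreover, $[B_s]_i=[R]_i$ for $i<j$.

\emph{Case 1: $s^2\neq-1$.} We have $a=\lfloor9k/2\rfloor+1\geq j$, so $[B_s/L^2B_s]_j=0$ by Theorem \ref{FV}. Then $\times L^2$ is surjective onto $[B_s]_i$ for all $i\geq j$. It is injective when the target has degree $i<j$.

\emph{Case 2: $s^2=-1$.} By Lemma \ref{indep},
$$\dim[B_s]_j-\dim[B_s]_{j-2}=2-k\leq0.$$
So a map $[B_s]_{j-2}\to[B_s]_j$ of maximal rank must be surjective. By Theorem \ref{FV}, the cokernel of $\times L^2$ has dimension $1$. The map fails to have maximal rank for general $L$, and therefore for every $L$.
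\end{proof}

\section{The example with 21 lines}

We close with the smallest counterexample in our family, and with some questions.

\begin{ex}
For $k=2$, the arrangement $\A_2(s)$ is defined by
$$xyz\,(x^4-y^4)(x^2-sy^2)\,(y^4-z^4)(y^2+sz^2)\,(x^2+z^2)(x^4-s^2z^4)=0.$$
It has $3$ points of multiplicity $8$, $24$ triple points and $54$ double points. The members $s=2$ and $s=\sqrt{-1}$ compare as follows.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
 & s=2 & s=\sqrt{-1}\\ \hline
\text{degrees of the generators of } D_0 & 11,\,11,\,11 & 9,\,13,\,13\\
\text{generic splitting type} & (10,10) & (9,11)\\
\text{Hilbert function of } N \text{, up to a shift} & (1,3,3,1) & (1,3,4,4,4,4,3,1)\\
\text{freeness defect} & 3 & 4\\
\text{unexpected curves} & \text{none} & \text{one, of degree } 10
\end{array}$$
The Jacobian modules are also distinguished by their non-Lefschetz loci of conics, in the sense of \cite{Mar}. For $s=2$ the module is $R/(x^2,y^2,z^2)$, and the locus has codimension $3$ in $\PP^5$ by \cite[\S 7]{Mar}. For $s=\sqrt{-1}$ the bundle is unstable, and the locus is a hypersurface by \cite[\S 5.1]{Mar}.
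\end{ex}

In every pair that we have constructed, one arrangement has a balanced splitting type, and the other is defined using non-real roots of unity. Our method does not answer the following.

\begin{question}
Can two arrangements with isomorphic lattices have different generic splitting types, both with $b-a\geq2$? Can two real arrangements with isomorphic lattices have different generic splitting types?
\end{question}

A counterexample to Terao's Conjecture would be a pair with isomorphic lattices whose freeness defects are $0$ and a positive number. The smallest pair of different defects given by Theorem \ref{main} is $3$ and $4$. The theorem does show that a proof of Terao's Conjecture has to use freeness itself, since the generic splitting type is not determined by the lattice, nor even by the lattice-isotopy class.

\end{document}
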